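\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{question}[theorem]{Question}

\newcommand{\w}{\omega}
\newcommand{\Pw}{\mathcal P(\omega)}
\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\C}{\mathcal C}
\newcommand{\D}{\mathcal D}
\newcommand{\E}{\mathcal E}
\newcommand{\G}{\mathcal G}
\newcommand{\I}{\mathcal I}
\newcommand{\K}{\mathcal K}
\newcommand{\LL}{\mathcal L}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\hot}{\mathfrak}

\title[Menger filters with Menger coideals]{A short construction of a Menger filter whose coideal is Menger but not Scheepers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short self-contained proof of a theorem of Molica Bisci,
Repov\v{s} and Zdomskyy: if $\hot r=\hot d=\hot c$, then there is a
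Menger filter on $\w$ with Menger coideal, no finite-to-one image of
which is an ultrafilter. The proof is a greedy recursion with a single
inductive hypothesis, and it uses no combinatorial characterization of
Menger filters.
\end{abstract}

\maketitle

\section{Introduction}

We identify $\Pw$ with the Cantor space $2^\w$, and its subsets carry
the subspace topology. If $X$ is dense in a compact Hausdorff space
$bX$, then $bX\setminus X$ is a \emph{remainder} of $X$.

A space $X$ is \emph{Menger} if for every sequence
$\la\mathsf U_n:n\in\w\ra$ of open covers of $X$ there are finite
$\mathsf V_n\subset\mathsf U_n$ with
$X=\bigcup_{n\in\w}\bigcup\mathsf V_n$. It is \emph{Scheepers} if the
$\mathsf V_n$ can always be chosen so that each finite subset of $X$
lies in $\bigcup\mathsf V_n$ for infinitely many $n$. Bella, Tokg\"oz
and Zdomskyy \cite{BTZ} asked whether a Menger remainder of a
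topological group can fail to be Scheepers, or have a non-Menger
square. Molica Bisci, Repov\v{s} and Zdomskyy \cite{MRZ} showed that
consistently it can. Their main result \cite[Theorem~2.4]{MRZ}, which is
Theorem~\ref{main} below, provides a filter $\G$ whose coideal $\G^+$ is
Menger. This coideal is a remainder of a subgroup of $2^\w$, and by
\cite[Corollary~2.5]{MRZ} item $(2)$ of the theorem prevents both
$\G^+$ from being Scheepers and $(\G^+)^2$ from being Menger.

The proof in \cite{MRZ} rests on a combinatorial characterization of
Menger semifilters, derived in part from \cite{CRZ}. It builds $\G$ and
$\G^+$ from two families of compact sets, which are kept closed under
two saturation operations and are subject to nine inductive conditions.
The successor step has three cases.

Here we give a simpler proof of the same theorem, based on two
observations. First, $\G$ is homeomorphic to its dual ideal $\I$, and
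$\G^+=\Pw\setminus\I$. So we need an ideal such that both it and its
complement are Menger, and one statement about neighbourhoods of compact
sets, $(*)$ below, yields both properties straight from the definition.
Second, the recursion does not have to decide whether given compact sets
will end up inside the ideal. It can adopt a new requirement whenever
this is consistent with the earlier ones, and the \emph{final} ideal
then certifies that every requirement we need was consistent when its
turn came. As a result the characterization, the saturations and the
three-case analysis are not needed, and the only inductive hypothesis is
that two sets are disjoint.

Several ingredients are taken from earlier work. From \cite{MRZ} we keep
the plan of approximating both the filter and its coideal by fewer than
$\hot c$ compact sets. The use of an unbounded function at each step of
a recursion under $\hot d=\hot c$ goes back to Ketonen \cite{Ket} and
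Canjar \cite{Can}. Our two lemmas are known in substance. We give their
origins below and prove both in full, so that the proof of
Theorem~\ref{main} depends on no outside result.

\section{The Main Result}

We begin with notation. An \emph{ideal} is a subset of $\Pw$ which
contains all finite sets and is closed under subsets and finite unions.
It is \emph{proper} if it does not contain $\w$. A \emph{filter} is a
family of the form $\G=\{\w\setminus X:X\in\I\}$ for a proper ideal
$\I$. Complementation is a homeomorphism between $\G$ and $\I$, and the
\emph{coideal} of $\G$ is
$$\G^+=\{X\subset\w:\forall G\in\G\ (X\cap G\neq\emptyset)\}=\Pw\setminus\I .$$

The uncountable cardinals $\hot d$ and $\hot r$ (see \cite{Bla}) enter
only through their definitions. Given fewer than $\hot d$ functions in
$\w^\w$, some strictly increasing function exceeds each of them
infinitely often. Given fewer than $\hot r$ infinite subsets of $\w$,
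some $S\subset\w$ \emph{splits} them all, i.e., both $S$ and
$\w\setminus S$ meet each of them in an infinite set.

For $\A\subset\Pw$ and $m,k\in\w$ put
\begin{align*}
O_m(\A)&=\{X\subset\w: X\cap m=A\cap m\text{ for some }A\in\A\},\\
\la\A\ra_k&=\{Y\cap(k\cup A_1\cup\dots\cup A_k):Y\subset\w,\
A_1,\dots,A_k\in\A\cup\{\emptyset\}\}.
\end{align*}
The sets $O_m(\A)$ are clopen, contain $\A$, and decrease with $m$. The
set $\la\A\ra:=\bigcup_{k\in\w}\la\A\ra_k$ is the ideal generated by
$\A$. We shall use three elementary facts.
\begin{itemize}
\item[$(a)$] If $\A,\B$ are disjoint and compact, then
$O_m(\A)\cap O_m(\B)=\emptyset$ for some $m$. Indeed, disjoint compact
sets are at positive distance in the usual metric of $2^\w$.
\item[$(b)$] If $\A$ is compact, then so is $\la\A\ra_k$, as a
continuous image of $\Pw\times(\A\cup\{\emptyset\})^k$. Hence, if $\A$
is a union of fewer than $\hot c$ compact sets, then so is $\la\A\ra$:
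it is the union of the sets $\la\C\ra_k$, where $k\in\w$ and $\C$ is a
finite union of the given compact sets.
\item[$(c)$] $\la O_m(\A)\ra_k\subset O_m(\la\A\ra_k)$, because unions
and intersections are computed coordinatewise.
\end{itemize}
Finally, for a sequence $\vec\K=\la\K_n:n\in\w\ra$ of subsets of $\Pw$
and $f\in\w^\w$ we consider the compact set
$$O_f(\vec\K)=\bigcap_{n\in\w}O_{f(n)}(\K_n).$$

The first lemma is the form of \cite[Lemma~2.1]{MRZ} for ideals; that
paper traces it to \cite[Prop.~7]{GHM}. As in \cite{MRZ}, we choose an
interval partition and then split. The iteration used to find the
partition is standard, cf.\ \cite[Theorem~2.10]{Bla}.

\begin{lemma}\label{split}
Let $\I$ be a proper ideal which is the union of a family $\mathsf C$ of
fewer than $\min\{\hot d,\hot r\}$ compact sets, and let
$\phi:\w\to\w$ be finite-to-one. Then there is $Z\subset\w$ such that
neither $\phi^{-1}[Z]$ nor $\phi^{-1}[\w\setminus Z]$ belongs to $\I$.
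\end{lemma}

\begin{proof}
For $\C\in\mathsf C$ and $n\in\w$ let $g_\C(n)$ be the least $m>n$ such
that no member of $\C$ includes $\phi^{-1}\big[[n,m)\big]$. Such an $m$
exists, as otherwise by compactness some member of $\C$ would include
the cofinite set $\phi^{-1}[\w\setminus n]$. The function $g_\C$ is
nondecreasing; write $g_\C^k$ for its $k$th iterate.

Take a strictly increasing $a\in\w^\w$ exceeding each of the functions
$k\mapsto g_\C^k(k)$ infinitely often. Then every set
$$S_\C=\{k\in\w: g_\C(a(k))\leq a(k+1)\}$$
is infinite. Indeed, if $S_\C\subset j\in\w$, then
$a(k)\leq g_\C^{k-j}(a(j))\leq g_\C^k(k)$ for all $k\geq a(j)$, contrary
to the choice of $a$. Let $S$ split all the sets $S_\C$, and put
$Z=\bigcup_{k\in S}[a(k),a(k+1))$. For every $\C\in\mathsf C$, each of
$Z$ and $\w\setminus Z$ includes an interval of the form $[n,g_\C(n))$,
so neither of their preimages belongs to $\C$.
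\end{proof}

The second lemma is the definition of the Menger property read through
complements. Aurichi and Bella \cite[\S 2]{AB} give a characterization
of this kind for remainders of arbitrary Tychonoff spaces.

\begin{lemma}\label{menger}
Let $\A\subset\Pw$. Suppose that for every sequence $\vec\LL$ of compact
subsets of $\Pw\setminus\A$ there is $f\in\w^\w$ with
$O_f(\vec\LL)\cap\A=\emptyset$. Then $\A$ is Menger.
\end{lemma}

\begin{proof}
Let $\mathsf U_n$, $n\in\w$, be covers of $\A$ by open subsets of $\Pw$,
and take $f$ for the sets $\LL_n=\Pw\setminus\bigcup\mathsf U_n$. The
compact set $\Pw\setminus O_{f(n)}(\LL_n)$ is covered by $\mathsf U_n$,
hence by a finite $\mathsf V_n\subset\mathsf U_n$. Thus
$\A\subset\Pw\setminus O_f(\vec\LL)\subset\bigcup_{n\in\w}\bigcup\mathsf V_n$.
\end{proof}

We can now prove the theorem of Molica Bisci, Repov\v{s} and Zdomskyy.

\begin{theorem}\label{main}
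Assume $\hot r=\hot d=\hot c$. Then there is a filter $\G$ on $\w$ with
the following properties:
\begin{itemize}
\item[$(1)$] both $\G$ and $\G^+$ are Menger;
\item[$(2)$] every finite-to-one surjection $\phi:\w\to\w$ admits a set
$Z\subset\w$ with $\phi^{-1}[Z]\in\G^+$ and
$\phi^{-1}[\w\setminus Z]\in\G^+$.
\end{itemize}
\end{theorem}

\begin{proof}
We shall find a proper ideal $\I$ whose dual filter $\G$ satisfies $(2)$
and such that
\begin{itemize}
\item[$(*)$] for every sequence $\vec\K$ of compact subsets of $\I$ and
every sequence $\vec\LL$ of compact subsets of $\Pw\setminus\I$ there is
$f\in\w^\w$ with $O_f(\vec\K)\subset\I$ and
$O_f(\vec\LL)\subset\Pw\setminus\I$.
\end{itemize}
This suffices. By Lemma~\ref{menger}, the case of $(*)$ in which all
$\K_n$ are empty shows that $\I$, and hence $\G$, is Menger. The case in
which all $\LL_n$ are empty shows that $\Pw\setminus\I=\G^+$ is Menger.
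\smallskip

\emph{The construction.} Let
$\la\vec\K^\alpha,\vec\LL^\alpha,\phi_\alpha\ra$, $\alpha<\hot c$, list
all triples consisting of two sequences of compact subsets of $\Pw$ and
a finite-to-one surjection from $\w$ onto $\w$. We choose compact sets
$\C_\alpha,\D_\alpha$ by recursion on $\alpha<\hot c$ so that, for every
$\alpha\leq\hot c$, the sets
$$\I_\alpha=\Big\la\bigcup_{\beta<\alpha}\C_\beta\Big\ra
\quad\text{and}\quad
\B_\alpha=\{\w\}\cup\bigcup_{\beta<\alpha}\D_\beta$$
are disjoint. This holds for $\alpha=0$ and is preserved at limits,
where both sets are increasing unions of the earlier ones.

At stage $\alpha$ call $f\in\w^\w$ \emph{good} if
$$\big\la\I_\alpha\cup O_f(\vec\K^\alpha)\big\ra\cap
\big(\B_\alpha\cup O_f(\vec\LL^\alpha)\big)=\emptyset .$$
If there is a good $f$, fix one and put $\C_\alpha=O_f(\vec\K^\alpha)$
and $\E_\alpha=O_f(\vec\LL^\alpha)$. If there is none, put
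$\C_\alpha=\E_\alpha=\emptyset$. Either way $\I_{\alpha+1}$ is disjoint
from $\B_\alpha\cup\E_\alpha$, and in particular it is proper. By $(b)$
and Lemma~\ref{split} there is $Z\subset\w$ such that $\I_{\alpha+1}$ is
also disjoint from
$$\D_\alpha:=\E_\alpha\cup
\big\{\phi_\alpha^{-1}[Z],\ \phi_\alpha^{-1}[\w\setminus Z]\big\}.$$
This completes the recursion. The ideal $\I:=\I_{\hot c}$ is disjoint
from $\B_{\hot c}$, so it is proper and its dual filter satisfies $(2)$.
\smallskip

\emph{Proof of $(*)$.} Let $\vec\K,\vec\LL$ be as in $(*)$, and fix
$\alpha$ with $\vec\K=\vec\K^\alpha$ and $\vec\LL=\vec\LL^\alpha$. It is
enough to show that a good function existed at stage $\alpha$, since the
one chosen there is then as required. Using $(b)$, write
$\I_\alpha=\bigcup\mathsf C$ and $\B_\alpha=\bigcup\mathsf D$, where
$\mathsf C$ and $\mathsf D$ are nonempty families of fewer than $\hot c$
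compact sets.

Let $\C\in\mathsf C$, $\D\in\mathsf D$ and $k,n\in\w$. The compact sets
$\la\C\cup\K_n\ra_k$ and $\D\cup\LL_n$ are disjoint, because the first
lies in $\I$ and the second in $\Pw\setminus\I$. By $(a)$ there is a
number $m=g_{\C,\D,k}(n)$ such that
\begin{equation}\label{sep}
O_m\big(\la\C\cup\K_n\ra_k\big)\cap O_m(\D\cup\LL_n)=\emptyset .
\end{equation}
There are fewer than $\hot c=\hot d$ functions $g_{\C,\D,k}$, so some
$f\in\w^\w$ exceeds each of them somewhere. We check that $f$ is good.

Given $\C,\D,k$, pick $n$ with $m:=g_{\C,\D,k}(n)\leq f(n)$. Then
$O_f(\vec\K)\subset O_m(\K_n)$ and $O_f(\vec\LL)\subset O_m(\LL_n)$, so
by $(c)$
\begin{gather*}
\big\la\C\cup O_f(\vec\K)\big\ra_k\subset
\big\la O_m(\C\cup\K_n)\big\ra_k\subset
O_m\big(\la\C\cup\K_n\ra_k\big),\\
\D\cup O_f(\vec\LL)\subset O_m(\D\cup\LL_n).
\end{gather*}
By \eqref{sep}, the sets $\la\C\cup O_f(\vec\K)\ra_k$ and
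$\D\cup O_f(\vec\LL)$ are disjoint. As $\I_\alpha$ is closed under
finite unions, the sets of the first kind cover
$\la\I_\alpha\cup O_f(\vec\K)\ra$. Those of the second kind cover
$\B_\alpha\cup O_f(\vec\LL)$. Hence $f$ is good.
\end{proof}

\section{Open Questions}

The equality $\hot r=\hot c$ was used only to apply Lemma~\ref{split}.
Szewczak, Tsaban and Zdomskyy \cite{STZ} obtained Menger sets of reals
which are not Scheepers both under $\hot d\leq\hot r$ and in the
Blass--Shelah model, where $\hot r<\hot d$. The inequality
$\hot d\leq\hot r$ is not enough for Theorem~\ref{main}: the model of
\cite[Theorem~4.3]{MRZ} satisfies $\hot d=\w_1$ and contains no filter
with property $(1)$. We do not know whether this inequality is
necessary.

\begin{question}
Is it consistent that $\hot r<\hot d$ and some filter satisfies $(1)$
and $(2)$ of Theorem~\ref{main}? Is there such a filter in the
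Blass--Shelah model?
\end{question}

\end{document}
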